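# The Onsager mean field entropy on general planar domains: high-energy convexity and phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartolucci, Jevnikar, Lee and Yang proved that the microcanonical entropy of the mean field vortex model is smooth and strictly convex at high energy on convex domains of second kind. We prove that it is real analytic and strictly convex at high energy on every $C^1$ domain of second kind, with no assumption on the shape, the topology or the Robin function, and we find the asymptotics of all its derivatives. We also show that there are always only finitely many phase transitions, and that every sufficiently elongated convex domain has one of first order. The last result disproves a conjecture of Bartolucci. Finally, for weights that are log-harmonic near the blow-up points, we replace the condition $D(\mathbf q)\ne0$ in the non-degeneracy theorem for bubbling solutions by a necessary and sufficient condition.

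## 1. Introduction

### 1.1 Setting

Throughout, $\Omega\subset\mathbb R^2=\mathbb C$ is a bounded connected open set that is regular for the Dirichlet problem, for instance a Lipschitz domain. Write its Green function and Robin function as
$$G(x,y)=-\tfrac1{2\pi}\log|x-y|+R(x,y),\qquad \gamma(x)=R(x,x).$$
For probability densities $\rho$ on $\Omega$, put $G\rho=\int G(\cdot,y)\rho(y)\,dy$ and
$$\mathfrak S(\rho)=-\int\rho\log\rho,\qquad \mathcal E(\rho)=\frac12\int\rho\,G\rho,\qquad S(E)=\sup\{\mathfrak S(\rho):\mathcal E(\rho)=E\}.$$
Let $\rho_0=1/|\Omega|$ and $E_0=\mathcal E(\rho_0)$. A density attaining $S(E)$ is called a *maximizer*. It satisfies
$$\rho=e^{\lambda\psi}/Z,\qquad \psi=G\rho,\qquad Z=\int e^{\lambda\psi},\tag{1.1}$$
for a *multiplier* $\lambda$. The domain is of *second kind* if (1.1) has a solution with $\lambda=8\pi$, and of *first kind* otherwise.

Let $\gamma_*=\max\gamma$ and $K=\{\gamma=\gamma_*\}$. For $q\in K$ set
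$$D(q)=\lim_{\varepsilon\to0}\Big(\int_{\Omega\setminus B_\varepsilon(q)}\frac{e^{8\pi(R(x,q)-\gamma(q))}}{|x-q|^4}\,dx-\frac{\pi}{\varepsilon^2}\Big).$$
We use the following result of Bartolucci and Lin [BL, Theorem 1.1], due to Chang, Chen and Lin [CCL] in the simply connected case:
$$\text{a }C^1\text{ domain is of second kind if and only if }D(q)>0\text{ for some }q\in K.\tag{1.2}$$

### 1.2 Previous results

On smooth domains of first kind, $S$ is smooth and concave. On those of second kind it is not concave [CLMP, BL]. This raises the question whether it is convex for large $E$; see [B] and the introduction of [BCN]. The best results known to me are the following.

* Bartolucci, Jevnikar, Lee and Yang [BJLY1] proved that $S$ is smooth and strictly convex for large $E$ on convex domains of second kind. Their proof extends to strictly star-shaped domains of second kind on which $\gamma$ has a unique, non-degenerate maximum point.
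* Benedetto, Caglioti and Nolasco [BCN] constructed dumbbell domains on which $S$ is eventually convex and has arbitrarily many first-order phase transitions, that is, jumps of $S'$.
* Bartolucci, Yang and Zhang [BYZ] extended [BJLY1] to blow-up at singular sources, and proved high-energy convexity on a class of domains for the model with such sources.

Bartolucci [B, Conjecture 2 of the arXiv version] conjectured that on every convex domain of second kind the maximizers with $E>E_0$ form a single branch with analytic multiplier, along which $S$ is first strictly concave and then strictly convex.

### 1.3 New results

Put
$$C_\Omega=1+\log\pi+4\pi\gamma_*,\qquad A_\Omega=\frac{e^{4\pi\gamma_*-1}}{\pi}\max_K D .$$

**Theorem 1.** *There is $E_*$ such that $S$ is real analytic on $(E_*,\infty)$ and all maximizers of energy $E>E_*$ have the same multiplier $\lambda(E)=-S'(E)$. For every integer $k\ge0$,*
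$$\frac{d^k}{dE^k}\big(S(E)+8\pi E-C_\Omega\big)=\big((-8\pi)^kA_\Omega+o(1)\big)e^{-8\pi E}\qquad(E\to\infty).\tag{1.3}$$
*Every weak limit of maximizers as $E\to\infty$ is a Dirac mass at a point of $K$ where $D|_K$ is maximal.*

*In particular, on every $C^1$ domain of second kind, $S''(E)>0$ for all large $E$, and $\lambda(E)$ decreases strictly to $8\pi$.*

The set $K$ may contain several points, degenerate points, or curves, as it does for an annulus. High-energy maximizers therefore need not be unique or non-degenerate, whereas the proof in [BJLY1] rests on both properties.

**Theorem 2.** *After finitely many points are removed, $(E_0,\infty)$ splits into intervals on each of which $S$ is real analytic and $S''$ is positive, negative, or identically zero.*

So every domain has finitely many phase transitions. By [BCN], their number has no bound independent of $\Omega$. The next theorem shows that the restriction to high energy in Theorem 1 is necessary even for convex domains.

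**Theorem 3.** *There is a universal $\kappa_0>0$ with the following property. If $\Omega$ is convex with inradius $r_\Omega$ and $r_\Omega^2/|\Omega|<\kappa_0$, then at some energy $E_c\in(E_0,e^2E_0]$ there are two maximizers with different multipliers, and $S$ is not differentiable at $E_c$.*

A smooth domain of this type, such as a long ellipse, is of second kind because $S$ is not smooth. Thus Bartolucci's conjecture is false.

The last result concerns the other main theorem of [BJLY1]. Let $0\le h\in L^p(\Omega)$ with $p>1$, and consider
$$-\Delta u=\lambda\frac{he^u}{\int he^u},\qquad u\in C_0:=\{u\in C(\overline\Omega):u|_{\partial\Omega}=0\}.\tag{1.4}$$
Let $\mathbf q=(q_1,\dots,q_m)$ consist of distinct points of $\Omega$. A sequence of solutions $(\lambda_n,u_n)$ *bubbles at* $\mathbf q$ if the right-hand sides converge to $8\pi\sum\delta_{q_j}$ as measures on $\overline\Omega$. A solution is *non-degenerate* if the linearization of (1.4) at fixed $\lambda$ has trivial kernel in $C_0$. The $m$-vortex Hamiltonian is
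$$f_m(\xi)=\sum_j\big(\log h(\xi_j)+4\pi\gamma(\xi_j)\big)+4\pi\sum_{l\ne j}G(\xi_l,\xi_j).$$

**Theorem 4.** *Suppose that $h>0$ and $\log h$ is harmonic near each $q_j$, and that $\mathbf q$ is a non-degenerate critical point of $f_m$. Then exactly one of the following holds.*

1. *Every sequence bubbling at $\mathbf q$ has $\lambda_n\neq8\pi m$ and $u_n$ non-degenerate for large $n$. Two such sequences with the same $\lambda_n$ coincide for large $n$.*
2. *Every sequence bubbling at $\mathbf q$ has $\lambda_n=8\pi m$ and a one-dimensional kernel for large $n$.*

This covers $h\equiv1$, and $h=\exp(-4\pi\sum\alpha_iG(\cdot,p_i))$ with $\alpha_i>-1$ and $p_i\ne q_j$. For these weights and blow-up points, the non-degeneracy and uniqueness theorems of [BJLY1, BJLY2, BYZ] require the non-vanishing of a further global quantity $D(\mathbf q)$, which is the limit in (3.5) below. I do not know whether the second alternative ever occurs.

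### 1.4 Method and tools

We construct a finite-dimensional reduction of the Liouville equation that is *real analytic up to and including the singular limit*. It expresses $S(E)+8\pi E$ exactly as a maximum of analytic functions of $e^{-8\pi E}$, $Ee^{-8\pi E}$ and the vortex position. Gluing and reduction methods for this equation are well established [BP, EGP, DKM], and the complex-analytic description of blow-up follows Nagasaki and Suzuki [NS]. The new ingredients are analyticity at the limit and the exact formula for $S$.

Besides (1.2) and standard elliptic theory, we use two cited results.

**(HLS)** [CL] A compactly supported probability density on $\mathbb R^2$ of finite entropy satisfies
$$\mathfrak S(\rho)\le1+\log\pi+2\iint\log|x-y|\,\rho(x)\rho(y).$$

**(O)** [DM, DMM] Call a set or function *definable* if it is given by a first-order formula over $\mathbb R$ involving polynomials, $\exp$, and restrictions to compact boxes of functions analytic near those boxes. A definable subset of $\mathbb R$ is a finite union of points and intervals. A definable function on an interval is real analytic off a finite set, has definable derivatives, and has one-sided limits in $[-\infty,\infty]$, including at infinite endpoints.

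## 2. Maximizers

Let $d=\operatorname{diam}\Omega$. The function $R(x,\cdot)$ is the harmonic extension of $\frac1{2\pi}\log|x-\cdot|$ from $\partial\Omega$. Hence $R$ is real analytic and
$$R\le\tfrac1{2\pi}\log d,\qquad |\nabla_xR(x,y)|\le\big(2\pi\operatorname{dist}(x,\partial\Omega)\big)^{-1}.$$
By boundary regularity, $R(x,y)\to-\infty$ when $x$ and $y$ tend to the same boundary point. In particular, $K$ is nonempty and compact. The operator $G$ is positive definite, and it is compact from $L^p$ to $C_0$ for $p>1$.

Young's inequality gives
$$2\pi G(x,y)\rho(y)\le \frac d{|x-y|}+\rho(y)\log^+\rho(y).\tag{2.1}$$
The set of densities with $\mathfrak S\ge-C$ is uniformly integrable and weakly compact in $L^1$, and $\mathfrak S$ is weakly upper semicontinuous on it. By (2.1), $G\rho$ is uniformly bounded on this set. Moreover, the contribution of $\{|x-y|<\varepsilon\}$ to $\mathcal E$ is at most $C'(\varepsilon+\sup_y\int_{B_\varepsilon(y)}\rho)$, which tends to $0$ uniformly. So $\mathcal E$ is weakly continuous on this set.

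If $\rho\in L\log L$, then $G\rho\in W^{2,1}_{\rm loc}$ by the Calderón–Zygmund theorem. The gradient of a $W^{1,1}_{\rm loc}$ function vanishes a.e. on each level set. Applying this twice shows that
$$\text{a density }\rho\text{ of finite entropy vanishes a.e. on each level set of }G\rho.\tag{2.2}$$

The following facts are essentially known [CLMP, BCN]. We prove them in our generality.

**Lemma 2.1.** *Let $E\ge E_0$.*

(a) *Maximizers exist, and $S(E)=\max\{\mathfrak S(\rho):\mathcal E(\rho)\ge E\}$. Each maximizer satisfies (1.1) with a unique $\lambda\geq0$.*

(b) *For each such $\lambda$ we have $S(E')\ge S(E)-\lambda(E'-E)-O(|E'-E|^2)$ as $E'\to E$. Hence $S'(E)=-\lambda$ whenever $S'(E)$ exists.*

(c) *Let $\rho_n$ be maximizers with multipliers $\lambda_n$ and energies $E_n\ge E_0$, where $E_n\to E$. A subsequence of $(\rho_n,\lambda_n)$ converges in $C(\overline\Omega)\times\mathbb R$ to a maximizer of energy $E$ and its multiplier.*

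*Proof.* (a) For $E=E_0$ the only maximizer is $\rho_0$, with $\lambda=0$. Let $E>E_0$. By weak compactness, $\mathfrak S$ attains its maximum on $\{\mathcal E\ge E\}$. Any maximum point $\rho$ has energy exactly $E$, since otherwise mixing it with a little of $\rho_0$ would increase the entropy.

Put $\psi=G\rho$ and $\rho_\lambda=e^{\lambda\psi}/\int e^{\lambda\psi}$. Positive definiteness gives $\int\psi\rho_0\le E+E_0<2E$. As $\lambda\to\infty$, $\int\psi\rho_\lambda$ tends to $\operatorname{ess\,sup}\psi$, which exceeds $\int\psi\rho=2E$ by (2.2). So we can choose $\lambda>0$ with $\int\psi\rho_\lambda=2E$. Then
$$\mathcal E(\rho_\lambda)\ge\int\psi\rho_\lambda-\mathcal E(\rho)=E,\qquad \mathfrak S(\rho_\lambda)-\mathfrak S(\rho)=\int\rho\log(\rho/\rho_\lambda).$$
Maximality forces $\rho=\rho_\lambda$. The multiplier is unique because $\psi$ is not constant.

(b) Let $v=\int\rho(\psi-2E)^2>0$. For small $|s|$, the density $\rho(1+s(\psi-2E))$ has energy $E+sv+O(s^2)$ and entropy $S(E)-\lambda sv+O(s^2)$.

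(c) By (a), $S$ is nonincreasing on $[E_0,\infty)$, so the entropies are bounded. Hence $\psi_n=G\rho_n$ is uniformly bounded. Along a subsequence, $\rho_n\rightharpoonup\rho$ in $L^1$, and $\psi_n\to\psi=G\rho$ in $L^1$ and a.e.

Suppose $\lambda_n\to\infty$, and write $\rho_n=e^{\lambda_n(\psi_n-c_n)}$. The constants $c_n$ are bounded, so we may assume $c_n\to c$. By Fatou's lemma, $\{\psi>c\}$ is a null set. By uniform integrability, $\rho=0$ a.e. on $\{\psi<c\}$. This contradicts (2.2).

Thus $\lambda_n$ and $\|\rho_n\|_\infty$ are bounded. Compactness of $G$ and (1.1) give uniform convergence along a subsequence. The limit is a maximizer because $\liminf S(E_n)\ge S(E)$ by (b). ∎

## 3. An analytic reduction

Let $0\le h\in L^p(\Omega)$ with $p>1$. Fix points $c_1,\dots,c_m$ and $r>0$ such that the discs $B_{4r}(c_j)$ have disjoint closures in $\Omega$, and such that $h>0$ and $\log h$ is harmonic in each of them. Put
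$$B_j=B_{3r}(c_j),\qquad \Omega'=\Omega\setminus\bigcup_j\overline{B_r(c_j)},\qquad P=\prod_j\overline{B_{r/2}(c_j)}.$$
Fix $\chi_j\in C_c^\infty(B_j)$ equal to $1$ on $B_{2r}(c_j)$. For $\xi$ near $P$, the function
$$\Gamma_j(x;\xi)=\log h(x)+8\pi R(x,\xi_j)+8\pi\sum_{l\ne j}G(x,\xi_l)$$
is harmonic in $B_{4r}(c_j)$, and $\nabla_x\Gamma_j(\xi_j;\xi)=\nabla_{\xi_j}f_m(\xi)$.

For $b\in(\mathbb R^2)^m$, let $H=H_{b,\xi}$ be the unique harmonic polynomial of degree at most $m$ with $H(\xi_1)=0$ and $\nabla H(\xi_j)=b_j$ for all $j$. By Lagrange interpolation, it is linear in $b$ and analytic in $\xi$. For $m=1$ it is $b\cdot(x-\xi)$. We shall solve
$$-\Delta u=\mu:=8t\,he^{u+H},\qquad u\in C_0,\tag{3.1}$$
with bubbles at prescribed points $\xi_j$, treating $b$ as an unknown.

### 3.1 Exact local solutions

Fix $0<\alpha<\min\{1,2-2/p\}$. Let $\mathcal A_j$ be the Banach algebra of functions holomorphic in $B_j$ and continuous on $\overline{B_j}$ whose boundary values lie in $C^\alpha(\partial B_j)$, normed by these boundary values. In this subsection we drop the index $j$.

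By Cauchy's formula, $T_\xi f=(f-f(\xi))/(z-\xi)$ defines a bounded operator on $\mathcal A$ that depends holomorphically on $\xi$. For $\varphi\in\mathcal A$ define
$$N(z)=e^{\varphi(\xi)}-(z-\xi)\int_\xi^zT_\xi^2(e^\varphi)\,d\zeta,\qquad g=\frac N{z-\xi},\qquad \ell=2\log(1+t|g|^2).$$
The map $(\varphi,\xi)\mapsto N\in\mathcal A$ is holomorphic.

If $\varphi'(\xi)=0$, then $g$ is the unique primitive of $-e^\varphi/(z-\xi)^2$ whose Laurent series at $\xi$ has no constant term. In that case, for $t>0$, the function
$$V=2\operatorname{Re}\varphi-2\log\big(|z-\xi|^2+t|N|^2\big)=\log\frac{|g'|^2}{(1+t|g|^2)^2}\tag{3.2}$$
is smooth in $B$ and solves $-\Delta V=8te^V$, by Liouville's formula. Away from $\xi$, the function $\ell$ is analytic in $t$ through $t=0$.

### 3.2 Matching

The unknowns are $\omega\in L^p(\Omega')$, extended by zero, functions $\varphi_j\in\mathcal A_j$ with $\operatorname{Im}\varphi_j(c_j)=0$, and $b$. Define
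$$u=8\pi\sum_jG(\cdot,\xi_j)+G\omega-\sum_j\chi_j\ell_j,\tag{3.3}$$
and consider the system
$$\begin{cases}\omega=8t\,he^{u+H}-\sum_j\Delta(\chi_j\ell_j)&\text{in }\Omega',\\ 2\operatorname{Re}\varphi_j-\ell_j=\Gamma_j+H+G\omega&\text{on }\partial B_j,\\ \varphi_j'(\xi_j)=0.\end{cases}\tag{3.4}$$
We regard it as an equation in $L^p(\Omega')\times\prod_j C^\alpha(\partial B_j;\mathbb R)\times\mathbb C^m$.

All its terms are real analytic in $(t,\xi,\omega,\varphi,b)$ near $\{t=0\}$. Indeed, $g_j$ is evaluated only away from its pole and is differentiated only on a compact subset of $B_j$. The map $\xi_j\mapsto G(\cdot,\xi_j)\in C(\overline{\Omega'})$ is harmonic, hence analytic. Finally, $G$ maps $L^p$ boundedly into $C_0$ and, by interior $W^{2,p}$ estimates, into $C^\alpha(\partial B_j)$.

At $t=0$ the system is affine in the unknowns, with linear part
$$(\omega,\varphi,b)\mapsto\Big(\omega,\ \big((2\operatorname{Re}\varphi_j-H-G\omega)|_{\partial B_j}\big)_j,\ \big(\varphi_j'(\xi_j)\big)_j\Big).$$
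This map is an isomorphism. The first component determines $\omega$. The second determines the harmonic functions $2\operatorname{Re}\varphi_j-H$. The third then determines $b_j=\nabla H(\xi_j)$. The resulting $\varphi_j$ lies in $\mathcal A_j$ by Privalov's theorem on conjugate functions.

The analytic implicit function theorem and compactness of $P$ now give $t_0>0$ and a solution $(\omega,\varphi,b)(t,\xi)$ of (3.4) that is real analytic near $[-t_0,t_0]\times P$. It is the only solution within a fixed distance of the one at $t=0$, and the latter is
$$\omega=0,\qquad 2\operatorname{Re}\varphi_j=\Gamma_j+H,\qquad b(0,\xi)=-\nabla f_m(\xi).$$
Let $u_{t,\xi}$ be the corresponding function (3.3). For $t>0$ its logarithmic singularities cancel, so it belongs to $C_0$ and depends smoothly on $(t,\xi)$.

**Proposition 3.1.** *After decreasing $t_0$, the following hold.*

(a) *For $0<t\le t_0$ and $\xi\in P$, the function $u=u_{t,\xi}$ solves (3.1), and $u+H+\log h=V_j$ in $B_j$. As $t\to0$, $\mu\rightharpoonup8\pi\sum\delta_{\xi_j}$ uniformly in $\xi$.*

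(b) *The mass $\Lambda(t,\xi)=\int\mu$ extends analytically through $t=0$, with $\Lambda(0,\xi)=8\pi m$. At a critical point $\mathbf q\in P$ of $f_m$,*
$$\partial_t\Lambda(0,\mathbf q)=8\lim_{\varepsilon\to0}\Big(\int_{\Omega\setminus\bigcup B_\varepsilon(q_j)}he^{8\pi\sum_l G(\cdot,q_l)}-\frac\pi{\varepsilon^2}\sum_je^{\Gamma_j(q_j;\mathbf q)}\Big).\tag{3.5}$$

(c) *Let $(\lambda_n,u_n)$ be solutions of (1.4) bubbling at $\mathbf q\in\operatorname{int}P$, and put $8t_n=\lambda_n/\int he^{u_n}$. Then $t_n\to0$, and there are $\xi_n\to\mathbf q$ such that $u_n=u_{t_n,\xi_n}$ and $b(t_n,\xi_n)=0$ for large $n$.*

*Proof.* (a) The first equation of (3.4) says that (3.1) holds in $\Omega'$. In $B_j$ put
$$W=u+H+\log h-V_j=\Gamma_j+H+G\omega-2\operatorname{Re}\varphi_j+(1-\chi_j)\ell_j.$$
Then $W\in W^{2,p}_{\rm loc}(B_j)\cap C(\overline{B_j})$, $W=0$ on $\partial B_j$, and
$$-\Delta W=8t\,e^{V_j}(e^W-1)\mathbf 1_{\Omega'}.$$
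Both $V_j$ and $W$ are uniformly bounded on $B_j\cap\Omega'$. Hence $\|W\|_\infty\le Ct\|W\|_\infty$, and $W=0$ for small $t$. So (3.1) also holds in $B_j$.

With $\nu$ the outer normal of the disc, we get
$$\int_{B_r(c_j)}\mu=8\pi+\oint_{\partial B_r(c_j)}\partial_\nu\ell_j=8\pi+O(t).\tag{3.6}$$
Away from the points $\xi_j$ we have $\mu=O(t)$ in $L^p$. This proves the concentration.

(b) Integrating the first equation of (3.4) and using (3.6) gives $\Lambda=8\pi m+\int\omega$, which is analytic. At $(0,\mathbf q)$ we have $H=0$ and
$$\partial_t\omega=8he^{8\pi\sum_lG(\cdot,q_l)}-2\sum_j\Delta(\chi_j|g_j|^2)\quad\text{in }\Omega'.$$
The expression on the right vanishes in $B_{2r}(c_j)\setminus\{q_j\}$, because there $\Delta|g_j|^2=4|g_j'|^2=4he^{8\pi\sum_lG(\cdot,q_l)}$. We may therefore integrate it over $\Omega\setminus\bigcup B_\varepsilon(q_j)$ instead of $\Omega'$. Parseval's identity for the Laurent series of $g_j$ gives
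$$\oint_{\partial B_\varepsilon(q_j)}\partial_\nu|g_j|^2=-4\pi e^{\Gamma_j(q_j;\mathbf q)}\varepsilon^{-2}+O(\varepsilon^2),$$
and (3.5) follows from the divergence theorem.

(c) *Step 1: convergence away from $\mathbf q$.* Split $\mu_n=8t_nhe^{u_n}$ as $\mu_n'+\mu_n''$, where $\mu'_n$ is the restriction to $\bigcup B_\varepsilon(q_j)$. Outside $\bigcup B_{2\varepsilon}(q_j)$, $G\mu_n'$ converges uniformly to $8\pi\sum G(\cdot,q_j)$. Since $u_n\ge G\mu_n'$, we get $\liminf\int he^{u_n}\ge c\varepsilon^{-2}$ for every small $\varepsilon$. Hence $t_n\to0$.

The mass of $\mu_n''$ tends to zero. By Jensen's inequality, as in Brezis–Merle [BM], $e^{G\mu_n''}$ is eventually bounded in $L^s$ for each $s<\infty$. Therefore $\mu_n\to0$ in $L^{p_1}$ outside $\bigcup B_{2\varepsilon}(q_j)$, for $1<p_1<p$. As $\varepsilon$ is arbitrary, $G\mu_n''\to0$ uniformly. We conclude that $u_n\to8\pi\sum G(\cdot,q_j)$ uniformly away from the $q_j$, and that $\mu_n\to0$ in $L^p(\Omega')$.

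*Step 2: local representation.* Fix $j$ and omit it from the notation. In $B_{4r}(c)$, the function $v_n=u_n+\log h$ solves $-\Delta v_n=8t_ne^{v_n}$. By Step 1 and elliptic estimates, $v_n\to\Gamma-4\log|z-q|$ in $C^2_{\rm loc}$ away from $q$. Let $\xi_n$ maximize $v_n$ on $\overline B$. Since $\int_Be^{v_n}\to\infty$, we have $v_n(\xi_n)\to\infty$ and $\xi_n\to q$.

By the equation, $Q_n=\partial_z^2v_n-\frac12(\partial_zv_n)^2$ is holomorphic. It converges on circles enclosing $q$, hence locally uniformly in $B_{4r}(c)$. Let $y_{1,n},y_{2,n}$ be the holomorphic solutions of
$$y''+\tfrac12Q_ny=0$$
with $(y,y')(\xi_n)=(0,1)$ and $(1,0)$ respectively. They converge locally uniformly to limits $y_1,y_2$.

The real function $Y_n=e^{-v_n/2}$ satisfies $\partial_z^2Y_n+\frac12Q_nY_n=0$ and the conjugate equation. It is therefore a linear combination of the four products $y_{k,n}\overline{y_{l,n}}$. At $\xi_n$ we have $\nabla Y_n=0$ and $\partial_z\partial_{\bar z}Y_n=t_n/Y_n$. These values determine the coefficients:
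$$Y_n=a_n^{-1}|y_{1,n}|^2+t_na_n|y_{2,n}|^2,\qquad\text{where } t_na_n=Y_n(\xi_n)\to0.\tag{3.7}$$
Away from $q$ we have $Y_n\to|z-q|^2e^{-\Gamma/2}$. It follows that $a_n\to a\in(0,\infty)$ and $|y_1|^2=a|z-q|^2e^{-\Gamma/2}$.

Consequently, for large $n$, the function $\hat y_n=y_{1,n}/(z-\xi_n)$ has no zeros in $B_{7r/2}(c)$. It satisfies $\hat y_n(\xi_n)=1$ and $\hat y_n'(\xi_n)=0$. Choose a holomorphic $\varphi_n$ and a real $\theta_n$ with
$$e^{\varphi_n}=e^{i\theta_n}a_n\hat y_n^{-2},\qquad \operatorname{Im}\varphi_n(c)=0.$$
Then $\varphi_n'(\xi_n)=0$, and $\varphi_n$ converges in $\mathcal A$ to a function with real part $\Gamma/2$.

The function $e^{i\theta_n}a_ny_{2,n}/y_{1,n}$ has derivative $-e^{\varphi_n}/(z-\xi_n)^2$ and no constant Laurent term at $\xi_n$. So it is the function $g$ associated with $(\varphi_n,\xi_n)$. By (3.7), the corresponding function (3.2), with $t=t_n$, equals $v_n$.

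*Step 3: conclusion.* Form the functions $\ell_{j,n}$ from these data, and put
$$\omega_n=\mathbf 1_{\Omega'}\Big(\mu_n-\sum_j\Delta(\chi_j\ell_{j,n})\Big).$$
Then $\omega_n\to0$ in $L^p$. The function $u_n-8\pi\sum G(\cdot,\xi_{j,n})+\sum\chi_j\ell_{j,n}$ vanishes on $\partial\Omega$, and its Laplacian is $-\omega_n$ in $\Omega'$. In $B_{2r}(c_j)$ it equals the harmonic function $2\operatorname{Re}\varphi_{j,n}-\Gamma_j(\cdot;\xi_n)$. Hence it equals $G\omega_n$.

Thus $(\omega_n,\varphi_n,0)$ solves (3.4) at $(t_n,\xi_n)$. It converges, and its limit must be the unique solution at $(0,\mathbf q)$. Local uniqueness in the implicit function theorem finishes the proof. ∎

**Remark 3.2.** In the first equation of (3.4) we may replace $h$ by $h+\tilde h$, where $\tilde h$ is a small parameter in $L^p(\Omega\setminus\bigcup B_j)$. The system at $t=0$ is unchanged, and the solution depends analytically on $\tilde h$. The proof of (a) shows that it solves (3.1) with weight $h+\tilde h$.

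## 4. An exact formula for the entropy at high energy

In this section $m=1$ and $h\equiv1$. Fix $c\in K$. At $t=0$, the function $N$ does not depend on $r$, is continuous in $(z,\xi)$, and is nonzero at $z=\xi=c$. We can therefore choose $r$, and then $t_0$, so small that $N$ has no zeros in $\overline{B_r(c)}$ for $|t|\le t_0$ and $\xi\in P$.

For $t>0$, let $\rho_{t,\xi}=\mu/\Lambda$. This is a probability density with $G\rho_{t,\xi}=u_{t,\xi}/\Lambda$. Below, an *analytic* function of $(t,\xi)$ is one that is real analytic near $\{0\}\times P$.

**Lemma 4.1.** *There are analytic functions $J_0$ and $\Theta$ such that the energy and entropy of $\rho_{t,\xi}$ satisfy*
$$2\Lambda^2\mathcal E=-16\pi(1+\log t)+J_0,\qquad \mathfrak S+8\pi\mathcal E=\Theta+\frac{(\Lambda-8\pi)^2}{8\pi}\,\mathcal E.\tag{4.1}$$
*Moreover,*
$$J_0(0,\xi)=-64\pi^2\gamma(\xi),\qquad \Theta(0,\xi)=1+\log\pi+4\pi\gamma(\xi),$$
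*and $\partial_t\Theta(0,q)=\pi^{-1}e^{8\pi\gamma_*}D(q)$ for $q\in K\cap P$.*

*Proof.* In $B'=B_r(c)$, the function $F=1/g=(z-\xi)/N$ is holomorphic with one simple zero, and $F'=e^\varphi/N^2\neq0$. By (3.2), in $B'$ we have
$$u=U+w,\qquad U=-2\log(t+|F|^2),\qquad w=\log|F'|^2-H,$$
$$\mu=-\Delta U=\frac{8t|F'|^2}{(t+|F|^2)^2}.$$
The function $w$ is harmonic, so
$$\int_{B'}w\mu=\oint_{\partial B'}(U\partial_\nu w-w\partial_\nu U).$$
The right side is analytic. By concentration, its value at $t=0$ is $8\pi w(\xi)=-16\pi\operatorname{Re}\varphi(\xi)=-64\pi^2\gamma(\xi)$.

The integrals of $u\mu$ and $x\mu$ over $\Omega'$ are analytic and vanish at $t=0$. Applying the last identity to the coordinate functions in place of $w$, we see that $X=\int x\rho_{t,\xi}$ is analytic, with $X(0,\xi)=\xi$.

To compute $\int_{B'}U\mu$, set
$$\Pi(s)=16t\,\frac{1+\log(t+s)}{t+s}-16(1+\log t).$$
Then $\Pi(0)=0$ and
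$$\operatorname{div}\big(\Pi(|F|^2)\nabla\log|F|\big)=2\Pi'(|F|^2)|F'|^2=2U\mu.$$
Since $\oint_{\partial B'}\partial_\nu\log|F|=2\pi$, we obtain
$$\int_{B'}U\mu=-16\pi(1+\log t)+8t\oint_{\partial B'}\frac{1+\log(t+|F|^2)}{t+|F|^2}\,\partial_\nu\log|F|.$$
The last term is analytic and vanishes at $t=0$. As $\int u\mu=2\Lambda^2\mathcal E$, this proves the first identity in (4.1) and gives $J_0(0,\xi)$.

Next, $\log\rho_{t,\xi}=\log(8t/\Lambda)+u+H$, so
$$\mathfrak S=\log(\Lambda/8)-\log t-2\Lambda\mathcal E-b\cdot(X-\xi).$$
Eliminating $\log t$ gives the second identity, with
$$\Theta=1+\log(\Lambda/8)-\frac{J_0}{16\pi}-b\cdot(X-\xi).$$
This has the stated value at $t=0$.

Finally, fix $\xi=q\in K\cap P$ and differentiate in $t>0$. Since the total mass is constant,
$$\partial_t\mathfrak S=-\int(u+H)\,\partial_t\rho_{t,q}=-\Lambda\,\partial_t\mathcal E-b\cdot\partial_tX.$$
As $t\to0$, we have $b(t,q)\to-4\pi\nabla\gamma(q)=0$, and (4.1) gives $t\,\partial_t\mathcal E\to-1/(8\pi)$. Hence
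$$\partial_t(\mathfrak S+8\pi\mathcal E)\to\frac{\partial_t\Lambda(0,q)}{8\pi}=\frac{e^{8\pi\gamma_*}D(q)}{\pi},$$
where we used (3.5). The $t$-derivative of $(\Lambda-8\pi)^2\mathcal E$ is $O(t|\log t|)$, so this limit is $\partial_t\Theta(0,q)$. ∎

In particular, $D$ is continuous on $K$, so the maximum defining $A_\Omega$ is attained.

We now use the energy as a parameter. Write $\Lambda^2/(8\pi)=8\pi+tM(t,\xi)$ with $M$ analytic, and put
$$\tau=e^{-8\pi E},\qquad \eta=Ee^{-8\pi E},\qquad t=\tau s.$$
By (4.1), the condition $\mathcal E(\rho_{t,\xi})=E$ is equivalent to
$$\log s=-1+\frac{J_0(\tau s,\xi)}{16\pi}-\eta\,s\,M(\tau s,\xi).\tag{4.2}$$
Regard $\tau$ and $\eta$ as independent variables. The implicit function theorem gives a locally unique analytic solution $s(\tau,\eta,\xi)$ near $\{(0,0)\}\times P$, with $s(0,0,\xi)=e^{-1-4\pi\gamma(\xi)}$.

So for all large $E$ and all $\xi\in P$ we obtain a density $\rho^{E,\xi}$ of energy exactly $E$. The last term of (4.1) equals $\frac{\tau\eta s^2}{8\pi}\big(\frac{\Lambda-8\pi}t\big)^2$. Therefore
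$$\mathfrak S(\rho^{E,\xi})+8\pi E=1+\log\pi+4\pi\gamma(\xi)+\tau\,\sigma(\tau,\eta,\xi),\tag{4.3}$$
where $\sigma$ is real analytic near $\{(0,0)\}\times P$ and
$$\sigma(0,0,q)=\pi^{-1}e^{4\pi\gamma_*-1}D(q)\qquad(q\in K\cap P).\tag{4.4}$$

Cover $K$ by the interiors of finitely many such closed discs $P_i$, with associated functions $\sigma_i$. Taking $\xi$ to be a maximum point of $D|_K$ in (4.3) gives
$$S(E)+8\pi E\ge C_\Omega+(A_\Omega+o(1))e^{-8\pi E}.\tag{4.5}$$

The next lemma removes the need for star-shapedness. The concentration statement goes back to [CLMP]. The multiplier is found by the symmetrization argument familiar from the Delort–Schochet weak formulation of the Euler equations.

**Lemma 4.2.** *Let $\rho_n$ be maximizers with energies $E_n\to\infty$ and multipliers $\lambda_n$. Along a subsequence, $\rho_n\rightharpoonup\delta_q$ for some $q\in K$, and $\lambda_n\to8\pi$.*

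*Proof.* Pass to a weak limit on $\overline\Omega$, and suppose it is not a Dirac mass. After possibly exchanging coordinates, there are $\theta<1$ and a nontrivial interval $I$ such that, for large $n$ and all $s\in I$, each side of the line $\{x_1=s\}$ has $\rho_n$-mass at most $\theta$.

The function $|x-y|\log(d/|x-y|)$ is bounded on $\Omega\times\Omega$. Averaging over $s\in I$, we find $s_n\in I$ with
$$\iint_{x_1<s_n<y_1}\log\frac d{|x-y|}\,\rho_n(x)\rho_n(y)\le C.$$
Apply (HLS) to the normalized restriction of $\rho_n$ to each side of this line. Using (4.5) in the last step, we get
$$8\pi E_n\le2\iint\log\frac d{|x-y|}\,\rho_n\rho_n\le\theta\int\rho_n\log^+\rho_n+C\le8\pi\theta E_n+C.$$
This is impossible for large $n$. So the limit is $\delta_q$ for some $q\in\overline\Omega$.

By (HLS) again,
$$S(E_n)+8\pi E_n\le1+\log\pi+4\pi\iint R\,\rho_n\rho_n.$$
The upper limit of the double integral is at most $\gamma(q)$ if $q\in\Omega$, and is $-\infty$ if $q\in\partial\Omega$. So (4.5) forces $q\in K$.

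Take $\beta\in C_c^\infty(\Omega;\mathbb R^2)$ with $\beta(x)=x-q$ near $q$. Testing $\nabla\rho_n=\lambda_n\rho_n\nabla G\rho_n$ against $\beta$ and symmetrizing gives
$$-\int\rho_n\operatorname{div}\beta=\frac{\lambda_n}2\iint\Psi(x,y)\rho_n(x)\rho_n(y),$$
where
$$\Psi=-\frac{(\beta(x)-\beta(y))\cdot(x-y)}{2\pi|x-y|^2}+\beta(x)\cdot\nabla_xR+\beta(y)\cdot\nabla_yR.$$
The kernel $\Psi$ is bounded and tends to $-1/(2\pi)$ at $(q,q)$. The left side tends to $-2$. Hence $\lambda_n\to8\pi$. ∎

**Proposition 4.3.** *For all sufficiently large $E$,*
$$S(E)=-8\pi E+1+\log\pi+\max_i\max_{\xi\in P_i}\Big[4\pi\gamma(\xi)+e^{-8\pi E}\sigma_i\big(e^{-8\pi E},Ee^{-8\pi E},\xi\big)\Big].\tag{4.6}$$
*Moreover, (1.3) holds for $k=0$, and every limit point $q$ in Lemma 4.2 maximizes $D|_K$.*

*Proof.* The inequality $\ge$ in (4.6) follows from (4.3).

Take any sequence of maximizers with $E_n\to\infty$. Pass to a subsequence as in Lemma 4.2, and choose $i$ with $q\in\operatorname{int}P_i$. The functions $\lambda_nG\rho_n$ bubble at $q$. By Proposition 3.1(c), $\rho_n=\rho_{t_n,\xi_n}$ for large $n$, with $t_n\to0$ and $\xi_n\to q$.

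By (4.1), $t_nE_n\to0$. The number $s_n=t_ne^{8\pi E_n}$ solves (4.2), and $\eta_ns_n=t_nE_n$. Hence $s_n\to e^{-1-4\pi\gamma(q)}$, and local uniqueness gives $\rho_n=\rho^{E_n,\xi_n}$ for large $n$. Thus (4.6) cannot fail along a sequence of energies tending to infinity.

Along the same subsequence, (4.3) and (4.4) give
$$e^{8\pi E_n}\big(S(E_n)+8\pi E_n-C_\Omega\big)\le\sigma_i(\tau_n,\eta_n,\xi_n)\to\pi^{-1}e^{4\pi\gamma_*-1}D(q)\le A_\Omega.$$
Comparison with (4.5) proves the remaining assertions. ∎

## 5. Proofs of Theorems 1 and 2

**The function $S$ is definable on $[E_0,\infty)$.** By (4.6), it is definable on $[E_1,\infty)$ for some $E_1$. It remains to treat $[E_0,E_1]$.

Consider the real analytic map
$$\Phi:C_0\times\mathbb R\to C_0,\qquad \Phi(\psi,\lambda)=\psi-G\Big(\frac{e^{\lambda\psi}}{\int e^{\lambda\psi}}\Big).$$
Its $\psi$-derivative is the identity minus a compact operator. By the analytic Lyapunov–Schmidt reduction, each point of $\Phi^{-1}(0)$ has a neighbourhood in $\Phi^{-1}(0)$ of the form
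$$\{\iota(x):x\in\mathcal Q,\ \vartheta(x)=0\}.$$
Here $\mathcal Q$ is a finite-dimensional compact box, $\iota$ and $\vartheta$ are analytic near $\mathcal Q$, and $\vartheta$ takes values in a finite-dimensional space. The energy and entropy of the density $e^{\lambda\psi}/\int e^{\lambda\psi}$, where $(\psi,\lambda)=\iota(x)$, are analytic in $x$.

By Lemma 2.1(c), finitely many such neighbourhoods contain all maximizers with energy in $[E_0,E_1]$. The set $\Sigma\subset\mathbb R^2$ of values of $(\mathcal E,\mathfrak S)$ on their union is definable. For $E\in[E_0,E_1]$ we have $S(E)=\max\{s:(E,s)\in\Sigma\}$, which proves the claim.

**Proof of Theorem 2.** By (O), $S$ is analytic off a finite set, and the sets where $S''$ is positive, negative or zero are finite unions of points and intervals. ∎

**Proof of Theorem 1.** Analyticity for large $E$ follows from Theorem 2. The identity $\lambda(E)=-S'(E)$ is Lemma 2.1(b). The statement on weak limits is in Lemma 4.2 and Proposition 4.3.

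The function
$$w(E)=e^{8\pi E}\big(S(E)+8\pi E-C_\Omega\big)$$
is definable and tends to $A_\Omega$. By (O), $w'$ has a limit in $[-\infty,\infty]$ at infinity. This limit is $0$ because $w$ is bounded near infinity. By induction, $w^{(k)}\to0$ for every $k\ge1$. Leibniz's rule now gives (1.3).

If $\Omega$ is a $C^1$ domain of second kind, then $A_\Omega>0$ by (1.2). The cases $k=1,2$ of (1.3) give the last assertion. ∎

## 6. Proof of Theorem 3

Write $r=r_\Omega$ and $\kappa=r^2/|\Omega|$, and assume $B_r(0)\subset\Omega$. By Blaschke's theorem, a convex planar domain of inradius $r$ lies in a strip of width $3r$. The maximum principle gives
$$G1\le 9r^2/8,\qquad E_0\le9\kappa/16.$$
For a maximizer $\rho$ of energy $E\ge E_0$, put $u=\lambda G\rho\geq 0$ and $a=\lambda/Z$. Then
$$u=a\,G(e^u),\qquad S(E)=\log Z-2\lambda E.\tag{6.1}$$
If $\max u\le1$, then $e^{-1}\le\rho/\rho_0\le e$, and so $E\le e^2E_0$.

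**Step 1. If $\kappa$ is small, no maximizer has $\max u=1$.**

Suppose $\max u=1$. We show that $\rho$ loses a fixed amount of entropy relative to $\rho_0$, while a competitor loses almost none. By (6.1), $1\le 9ear^2/8$, so $a\ge1/(4r^2)$.

Let $\chi$ be the convolution of the indicator function of $\frac12\Omega$ with a standard mollifier supported in $B_{r/4}(0)$. Convexity gives $\frac12\Omega+B_{r/2}(0)\subset\Omega$. Hence
$$0\le\chi\in C_c^\infty(\Omega),\qquad \int\chi=|\Omega|/4,\qquad |\Delta\chi|\le C_1r^{-2},$$
with $C_1$ universal. We have $-\Delta\log(\rho/\rho_0)=ae^u\ge a$, and $|\log x|\le e|x-1|$ for $x\ge e^{-1}$. Therefore
$$\frac{|\Omega|}{16r^2}\le-\int\log(\rho/\rho_0)\,\Delta\chi\le\frac{eC_1|\Omega|}{r^2}\,\|\rho-\rho_0\|_{L^1}.$$
Pinsker's inequality yields
$$\log|\Omega|-S(E)\ge\tfrac12(16eC_1)^{-2}.\tag{6.2}$$

Now let $\rho_1$ be the uniform density on $B_r(0)$. Its energy in that disc is $1/(16\pi)$, so $\mathcal E(\rho_1)\ge1/(16\pi)$ by domain monotonicity of $G$. Put $\theta=3e\sqrt{\pi\kappa}$, which is less than $1$ for small $\kappa$, and let $\rho'=(1-\theta)\rho_0+\theta\rho_1$. Then
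$$\mathcal E(\rho')\ge\frac{\theta^2}{16\pi}=\frac{9e^2\kappa}{16}\ge E.$$
By Lemma 2.1(a) and concavity of $\mathfrak S$,
$$\log|\Omega|-S(E)\le\log|\Omega|-\mathfrak S(\rho')\le3e\sqrt{\pi\kappa}\,\log\frac1{\pi\kappa}.$$
This contradicts (6.2) when $\kappa$ is below a universal constant $\kappa_0$.

**Step 2. Two types of maximizer coexist at some energy.**

Let $I_-$ be the set of $E\ge E_0$ admitting a maximizer with $\max u\le1$. Let $I_+$ be the set of $E\ge E_0$ admitting one with $\max u\ge1$. By Lemma 2.1, these sets are closed and cover $[E_0,\infty)$. Also $E_0\in I_-\setminus I_+$ and $I_-\subset[E_0,e^2E_0]$, so both are nonempty.

By connectedness, they meet at some $E_c\in(E_0,e^2E_0]$. By Step 1, there are two maximizers of energy $E_c$ with $\max u_1<1<\max u_2$.

**Step 3. Their multipliers differ.**

Suppose $\lambda_1=\lambda_2$. By (6.1), $Z_1=Z_2$, so $u_1$ and $u_2$ solve $u=aG(e^u)$ with the same $a$.

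Let $s$ be the largest number in $[0,1]$ with $su_1\le u_2$. Since $u_1\le1$, we have $u_2\ge u_1-(1-s)$. Hence
$$u_2=aG(e^{u_2})\ge e^{s-1}aG(e^{u_1})=e^{s-1}u_1.$$
If $s<1$, then $s<e^{s-1}<1$, contradicting maximality. So $u_2\ge u_1$. Now $\int e^{u_1}=Z_1=Z_2=\int e^{u_2}$ forces $u_1=u_2$, a contradiction.

Thus $\lambda_1\ne\lambda_2$. By Lemma 2.1(b), $S$ is not differentiable at $E_c$. ∎

## 7. Proof of Theorem 4

Apply Section 3 with $c_j=q_j$. We have $b(0,\mathbf q)=0$, and $\partial_\xi b(0,\mathbf q)=-D^2f_m(\mathbf q)$ is invertible. So near $(0,\mathbf q)$ the zero set of $b$ is an analytic curve $\xi=\xi(t)$.

Write $u_t=u_{t,\xi(t)}$ and $\Lambda(t)=\Lambda(t,\xi(t))$. For small $t>0$, the pair $(\Lambda(t),u_t)$ solves (1.4), and it bubbles at $\mathbf q$ as $t\to0$. By Proposition 3.1(c), every sequence bubbling at $\mathbf q$ is eventually of the form $(\Lambda(t_n),u_{t_n})$ with $t_n\to0^+$.

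Fix a small $t>0$, and set $\mu=8the^{u_t}$ and $L=-\Delta-\mu$.

*The operator $L$ is injective on $C_0$.* Let $\tilde h\in L^p(\Omega\setminus\bigcup B_j)$. Since $\partial_\xi b(t,\xi(t))$ is invertible, Remark 3.2 gives a smooth family of solutions of $-\Delta u=8t(h+s\tilde h)e^u$ that equals $u_t$ at $s=0$. Its derivative $\dot u\in C_0$ at $s=0$ satisfies $L\dot u=8t\tilde he^{u_t}$.

If $w\in C_0$ and $Lw=0$, symmetry of $G$ gives $\int w\tilde he^{u_t}=0$. As $\tilde h$ is arbitrary, $w=0$ outside $\bigcup B_j$. Unique continuation in each $B_{4r}(q_j)$ then gives $w\equiv0$.

*The kernel of the mean field linearization.* The function $\zeta=t\,\partial_tu_t$ satisfies
$$L\zeta=\mu,\qquad t\Lambda'(t)=\Lambda(t)+\int\mu\zeta.$$
The linearization of (1.4) at $u_t$ is
$$Lw=-\frac{\mu}{\Lambda(t)}\int\mu w.$$
By injectivity of $L$, every solution is a multiple of $\zeta\ne0$. The function $\zeta$ is a solution exactly when $\int\mu\zeta=-\Lambda(t)$, that is, when $\Lambda'(t)=0$. So the kernel is trivial if $\Lambda'(t)\ne0$ and one-dimensional otherwise.

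Finally, $\Lambda$ is analytic at $t=0$. If it is constant, it equals $8\pi m$ and the second alternative holds. Otherwise $\Lambda'$ has no zero in some interval $(0,t_1)$. On that interval $\Lambda$ is injective and different from $8\pi m$, and $u_t$ is non-degenerate. This is the first alternative. ∎
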